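\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}^{N-1}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Uniform quantitative symmetry for $p$-Laplace equations]{Quantitative symmetry for $p$-Laplace equations is uniform in the nonlinearity exactly when $p>\frac{2N}{N+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a positive solution of $-\Delta_pu=f(u)$ vanishing on the boundary of a bounded Lipschitz open set $\Omega\subset\R^N$, where $f\ge0$ is Borel and locally bounded. Ciraolo and Li bounded the $L^1$ distance between $u$ and its Schwarz symmetrization by a power of the isoperimetric deficit of $\Omega$, under structural conditions on $f$ and with a constant depending on $f$ and $\Omega$. We show that, once $|\Omega|$ and the boundary gradient of $u$ are normalized, such a bound holds for all $f$, with a constant depending only on $N$ and $p$, if and only if $p>\frac{2N}{N+1}$. For $2-\frac1N<p\le2$ we reach the optimal power $\frac12$, and we show that this power fails for $p>3$. The main tool is an inequality of Pohozaev type built on the chords of the level sets.
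\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded open set, with $N\ge2$, and let $1<p<\infty$. We are concerned with solutions of
\begin{equation}\label{eq:pro}
\begin{cases}
-\Delta_p u=f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}

When $\Omega$ is a ball, the radial symmetry of $u$ goes back to Gidas, Ni and Nirenberg \cite{GNN} for $p=2$ and Lipschitz $f$. For $f$ merely nonnegative and locally bounded, Lions \cite{Lions} proved it for $p=N=2$ by playing the isoperimetric inequality against the Pohozaev identity. His argument was carried over to $p=N$ by Kesavan and Pacella \cite{KP}, and to all $p$ by Serra \cite{Serra}, with a restriction on $f$ when $p<N$. Zhan \cite{Zhan} has recently removed that restriction by means of Brock's continuous Steiner symmetrization \cite{Brock}.

The stability of this symmetry was studied with moving planes, for $p=2$, in \cite{Rosset,CCPP}. For general $p$ it was studied by Dipierro, Gon\c calves da Silva, Poggesi and Valdinoci \cite{DSPV}, for $C^2$ domains and Lipschitz $f$, and by Ciraolo and Li \cite{CL}, whose theorem is our starting point. See also \cite{BP} for a nonlocal counterpart, and \cite{ZZ} for a quantitative use of Brock's method in Serrin's problem.

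We work in the setting of \cite{CL}, except that $\Omega$ need not be connected:
\begin{itemize}
\item[(H)] $\Omega$ is a bounded open set with Lipschitz boundary, $f\ge0$ is a locally bounded Borel function on $[0,\infty)$, and $u\in C^1(\overline\Omega)$ is a weak solution of \eqref{eq:pro}, extended by zero.
\end{itemize}
Let $u^*$ be the Schwarz symmetrization of $u$, let $\omega_N=|B_1|$, and put
\[
\A(u)=\inf_{x_0\in\R^N}\int_{\R^N}|u(x)-u^*(x+x_0)|\,dx,\qquad
\delta_\Omega=\frac{\Ha(\partial\Omega)}{N\omega_N^{1/N}|\Omega|^{1-1/N}}-1,
\]
\[
L=\|\nabla u\|_{L^\infty(\partial\Omega)},\qquad M=\max u,\qquad m_f=\inf_{(0,M]}f,\qquad M_f=\sup_{[0,M]}f.
\]
Theorem 1.1 of \cite{CL} assumes that $m_f>0$ and, if $p<N$, that
\begin{equation}\label{eq:serra}
\phi\le f\le\frac{Np-s_0}{N-p}\,\phi\quad\text{for a nonincreasing }\phi\ge0\text{ and some }s_0>0.
\end{equation}
Its conclusion is $\A(u)\le C\delta_\Omega^\rho$. The exponent $\rho=\rho(N,p)$ is not specified, and $C$ depends on $N$, $p$, $|\Omega|$, $L$, $M$, $M_f$, $m_f$, $s_0$ and a trace constant of $\Omega$.

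Since the symmetry in a ball holds for every $f\ge0$, one may ask whether its stability depends on $f$ at all. The answer changes at $p=\frac{2N}{N+1}$, which is where the number
\[
\theta=N+1-\frac{N-1}{p-1}
\]
becomes positive.

\begin{theorem}\label{thm:main}
Let $p>\frac{2N}{N+1}$. If \textup{(H)} holds and $\delta_\Omega\le1$, then
\begin{equation}\label{eq:main}
\A(u)\le C\,L\,|\Omega|^{1+\frac1N}\,\delta_\Omega^{\rho},
\end{equation}
where $C$ depends only on $N$, $p$ and $\rho$, and
\[
\rho=\begin{cases}
1/p&\text{if }p>2,\\
1/2&\text{if }2-\frac1N<p\le2,\\
\text{any positive number below }\frac1{2+p(1-\theta)}&\text{if }\frac{2N}{N+1}<p\le2-\frac1N.
\end{cases}
\]
If $1<p\le\frac{2N}{N+1}$, there are sets $\Omega$ with arbitrarily small deficit on which $\A(u)/L$ is unbounded as $f$ and $u$ vary subject to \textup{(H)}.
\end{theorem}

Thus, for $p>\frac{2N}{N+1}$, neither \eqref{eq:serra} nor $m_f>0$ is needed, and the estimate does not deteriorate when solutions concentrate or develop boundary layers. If the constant may depend on a single quantity attached to $f$, the same proof gives the exponent $\frac12$ in every case covered by \cite{CL}.

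\begin{theorem}\label{thm:half}
Assume \textup{(H)} and $\delta_\Omega\le1$. Then \eqref{eq:main} holds with $\rho=\frac12$ and
\begin{itemize}
\item[(i)] $C=C(N,p)\,(m_f|\Omega|^{1/N}L^{1-p})^{\frac{2-p}{2(p-1)}}$, if $p>2$ and $m_f>0$;
\item[(ii)] $C=C(N,p)\,(M_f|\Omega|^{1/N}L^{1-p})^{\frac{2-p}{2(p-1)}}$, if $\frac{2N}{N+1}<p\le2$;
\item[(iii)] $C=C(N,p,s_0)$, if $1<p\le\frac{2N}{N+1}$ and \eqref{eq:serra} holds.
\end{itemize}
\end{theorem}

\begin{remark}\label{rk:sharp}
We show in Section \ref{sec:ex} that \eqref{eq:main} forces $\rho\le\min\{\frac12,\frac1{p-1}\}$, and that the dependence on $L$ cannot be dropped. The exponent is therefore optimal in Theorem \ref{thm:main} for $2-\frac1N<p\le2$, which includes the Laplacian in every dimension. It is also optimal in Theorem \ref{thm:half}. In the other two ranges of Theorem \ref{thm:main} we have not determined the best exponent. Our sets for $p\le\frac{2N}{N+1}$ are unions of two balls, and we do not construct connected ones.
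\end{remark}

\subsection{Strategy of the proof and organization of the paper}

The argument of Lions and Serra bounds a weighted integral of the isoperimetric and H\"older deficits of the level sets. For $p<N$ the weight may be negative, and this is why \eqref{eq:serra} appears.

We replace the Pohozaev field $x$ by a field that moves the endpoints of each chord of each level set, at a speed proportional to the $(N+1)$-st power of its length. The Crofton--Hadwiger formula then takes care of the term containing $f$, and the new weight is positive for every $f$ as soon as $p>\frac{2N}{N+1}$. The price is an error that is quadratic in the mismatch between the gradients at the two ends of a chord. We absorb it by adding a large multiple of the velocity field of Brock's symmetrization. Chords have been used in sharp isoperimetric problems by Croke \cite{Croke}, and the integration by parts in Lemma \ref{lem:e} is a weighted relative of Pleijel's identities \cite{Amb}.

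Section \ref{sec:pre} collects preliminary facts, and Section \ref{sec:chord} proves the inequality along chords. In Section \ref{sec:tal} we deduce a comparison with the symmetrized problem. Such a comparison is also the intermediate step of \cite{CL}. Ours is linear in $\delta_\Omega$, because we retain the H\"older deficit on $\partial\Omega$, which also appears in the identity of \cite{DSPV}. Section \ref{sec:pf} aligns the centers of the level sets and proves \eqref{eq:main}. Section \ref{sec:ex} contains the examples.

\section{Preliminaries}\label{sec:pre}

We assume (H) until the end of Section \ref{sec:pf}. We write $g=|\nabla u|$ and $p'=\frac p{p-1}$. Integrals over hypersurfaces are taken with respect to $\Ha$, and $\nu$ is the outer normal. The divergence theorem gives $\int_{\partial\Omega}g^{p-1}=\int_\Omega f(u)>0$. By scaling we may therefore assume
\[
|\Omega|=\omega_N,\qquad L=1.
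\]
We fix $\delta\in(0,1]$ with $\delta\ge\delta_\Omega$. The constants denoted by $C$ or implied by $\lesssim$ depend only on $N$ and $p$, and on $s_0$ when \eqref{eq:serra} is assumed.

\subsection{The isoperimetric deficit and the normal}

For a bounded set $E$ of finite perimeter $P(E)$ with $|E|=\omega_N$, let $\delta_E=P(E)/P(B_1)-1$ and
\[
\alpha(E)=\int_{E\triangle B_1}\min\{1,||x|-1|\}\,dx,\qquad \beta(x)=\min\{1,|x-\nu(x)|\}\quad\text{on }\partial^*E.
\]
If $h$ is radial, bounded, and Lipschitz near $\partial B_1$, then subtracting its value on $\partial B_1$ gives
\begin{equation}\label{eq:radial}
\Big|\int_Eh-\int_{B_1}h\Big|\le C(h)\,\alpha(E).
\end{equation}

\begin{lemma}\label{lem:iso}
We have $|E\triangle B_1|^2\lesssim\alpha(E)$ and $\int_{\partial^*E}\beta^2\lesssim\delta_E+\alpha(E)$. Moreover, $\alpha(E)\lesssim\delta_E$ after a suitable translation of $E$.
\end{lemma}

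\begin{proof}
The first bound follows from $\alpha(E)\ge s(|E\triangle B_1|-Cs)$, which holds for $0<s\le1$. For the second, let $Y(x)=2x/(1+|x|^2)$. Then
\begin{equation}\label{eq:Y}
\beta^2\lesssim1-Y\cdot\nu=\frac{|x-\nu|^2}{1+|x|^2}\lesssim\beta^2.
\end{equation}
Since $\int_{\partial^*E}(1-Y\cdot\nu)=P(E)-P(B_1)+\int_{B_1}\dv Y-\int_E\dv Y$, it suffices to apply \eqref{eq:radial}.

Fusco and Julin \cite[Theorem 1.1]{FJ} proved that $\int_{\partial^*E}|\nu-x/|x||^2\le C(N)\delta_E$ after a translation. This integral equals
\[
2P(E)-2\int_E\frac{N-1}{|x|}\,dx\ge2(N-1)\int_{E\triangle B_1}\Big|1-\frac1{|x|}\Big|\,dx\ge\alpha(E).\qedhere
\]
\end{proof}

We translate $\Omega$ accordingly, so that
\begin{equation}\label{eq:omega}
\alpha(\Omega)+\int_{\partial\Omega}\beta^2+|\Omega\setminus B_2|+\Ha(\partial\Omega\setminus B_2)\lesssim\delta.
\end{equation}

\subsection{Level sets}

Let $\Lambda_t=\{u>t\}$, $\Gamma_t=\{u=t\}$, $J(t)=|\Lambda_t|$ and $I(t)=\int_{\Lambda_t}f(u)$. We recall the following facts from \cite[Section 2]{Serra}, which use no restriction on $f$. For a.e.\ $t\in(0,M)$ and up to $\Ha$-null sets, $\Gamma_t=\partial^*\Lambda_t$ and $g>0$ on $\Gamma_t$. Moreover,
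\[
I(t)=\int_{\Gamma_t}g^{p-1},\qquad -J'(t)\ge\int_{\Gamma_t}g^{-1}.
\]

Write $u^*(x)=U(|x|)$. The function $U$ is Lipschitz. With $P_r=P(B_r)$, set
\[
I^*(r)=\int_{B_r}f(u^*),\qquad q(r)=\Big(\frac{I^*(r)}{P_r}\Big)^{\frac1{p-1}},\qquad D(r)=1-\frac{|U'(r)|}{q(r)}
\]
for $0<r\le1$, where $D=1$ if $U'=0$. For a.e.\ $r$ with $U'(r)\ne0$, the level $t=U(r)$ has the properties above and satisfies $J(t)=|B_r|$, $I(t)=I^*(r)$ and $-J'(t)=P_r/|U'(r)|$. The isoperimetric and H\"older inequalities give $P_r\le\Ha(\Gamma_t)\le I(t)^{1/p}(\int_{\Gamma_t}g^{-1})^{1/p'}$. Hence
\begin{equation}\label{eq:level}
\int_{\Gamma_t}\Big(\frac gq\Big)^{p-1}=P_r,\qquad P_r\le\int_{\Gamma_t}\frac qg\le\frac{P_r}{1-D}.
\end{equation}
In particular $|U'|\le q$, which is Talenti's inequality \cite{Talenti}.

We also write $q(r)=k(r)r^{\theta-N-1}$. The function $k=(I^*/P_1)^{1/(p-1)}$ is continuous and nondecreasing, with $k(0)=0$ and $k\lesssim1$. Consequently
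\begin{equation}\label{eq:mass}
\int_0^MJ\,dt=\int_0^1|B_r||U'|\,dr\lesssim1\qquad\text{if }\theta>0.
\end{equation}

The next lemma lets us dispense with trace constants and bounds on the diameter.

\begin{lemma}\label{lem:far}
Let $R_0=N+2$. Then $\int_{\Gamma_t\setminus B_{R_0}}g^{p-1}\lesssim\delta$ for a.e.\ $t\in(0,M)$.
\end{lemma}

\begin{proof}
Let $X(r)=\operatorname{ess\,sup}_t\int_{\Gamma_t\setminus B_r}g^{p-1}$ for $r\ge2$. Multiply the equation by $\min\{1,(|x|-r)_+\}$ times a nonincreasing Lipschitz function of $u$ that approximates $\chi_{\{u\le t\}}$. Since $f\ge0$, integration by parts and \eqref{eq:omega} give
\[
X(r+1)\le C\delta+\int_{\Omega\setminus B_r}g^{p-1}\,dx.
\]
Put $j(t)=|\Lambda_t\setminus B_r|$ and $\Gamma=\Gamma_t\setminus B_r$. The relative isoperimetric inequality outside a ball and H\"older's inequality yield
\[
j^{1-\frac1N}\int_\Gamma g^{p-2}\lesssim\Ha(\Gamma)\int_\Gamma g^{p-2}\le\int_\Gamma g^{p-1}\int_\Gamma g^{-1}\le X(r)(-j').
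\]
By the coarea formula, $\int_{\Omega\setminus B_r}g^{p-1}\lesssim X(r)|\Omega\setminus B_r|^{1/N}$. Thus $X(r+1)\lesssim\delta+\delta^{1/N}X(r)$. We iterate this $N$ times, starting from $X(2)\lesssim1$.
\end{proof}

\subsection{The stress tensor}

For $\xi,\eta\in\R^N$ let $\sigma(\xi)=|\xi|^{p-2}\xi$ and
\begin{gather*}
T(\xi)=\sigma(\xi)\otimes\xi-\tfrac1p|\xi|^p\,\mathrm{Id},\qquad Q(\xi,\eta)=(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\\
\mathcal B(\eta,\xi)=\tfrac1p|\eta|^p-\tfrac1p|\xi|^p-\sigma(\xi)\cdot(\eta-\xi).
\end{gather*}
It is classical that $\mathcal B\gtrsim Q$. The map $T$ is $C^1$, and $\dv T(\nabla w)=\Delta_pw\,\nabla w$ wherever $\nabla w\neq0$. For a unit vector $e$, with $\xi_e=\xi\cdot e$, direct expansion gives
\begin{equation}\label{eq:alg}
T(\xi)e\cdot(\eta-\xi)=-\xi_e\,\mathcal B(\eta,\xi)+\tfrac1p\big(\xi_e|\eta|^p-\eta_e|\xi|^p\big).
\end{equation}

\begin{lemma}\label{lem:moll}
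The mollifications $u_\epsilon$ of $u$ satisfy $\dv T(\nabla u_\epsilon)\to-f(u)\nabla u$ in $L^1_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
By Cianchi and Maz'ya \cite[Theorem 2.1]{CM}, $\Delta_pu\in L^2_{\rm loc}$ implies $\sigma(\nabla u)\in W^{1,2}_{\rm loc}$. Hence $u\in W^{2,2}_{\rm loc}$ in the open set $\{g>0\}$, and the convergence holds locally there.

It remains to show that $|\nabla u_\epsilon|^{p-1}|\nabla^2u_\epsilon|$ has locally a small integral over the set where $g$ is small. If $p\le2$ this is clear, because $\sigma^{-1}$ is $C^1$ and so $u\in W^{2,2}_{\rm loc}(\Omega)$. If $p>2$, let $\langle\cdot\rangle$ denote the average over $B_\epsilon(x)$. Put $\xi=\sigma^{-1}\langle\sigma(\nabla u)\rangle$ and $o=\langle|\nabla u-\xi|\rangle$. By the inequalities of Jensen and Poincar\'e,
\[
|\nabla u_\epsilon|^{p-2}|\nabla^2u_\epsilon|(x)\lesssim\frac{|\xi|^{p-2}o+o^{p-1}}\epsilon\lesssim\frac{\langle|\sigma(\nabla u)-\sigma(\xi)|\rangle}\epsilon\lesssim\big\langle|\nabla[\sigma(\nabla u)]|\big\rangle.
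\]
The right-hand side is bounded in $L^1_{\rm loc}$, and the remaining factor $|\nabla u_\epsilon|$ is small.
\end{proof}

\section{An inequality of Pohozaev type along chords}\label{sec:chord}

In this section $p>\frac{2N}{N+1}$, that is,
\[
\lambda:=\frac{N+1}{2N}-\frac1p>0.
\]

Oriented lines are written as $x'+\R e$, with $e\in\Sp=\partial B_1$ and $x'\perp e$, and carry the measure $dx'\,de$. A \emph{chord} of a bounded open set $E$ is a component of its intersection with an oriented line. We denote its endpoints by $x=x'+ae$ and $y=x'+be$, with $a<b$, and put $\ell=b-a$ and $m=\frac{a+b}2$. Counting the chords on each line and integrating over lines defines a measure $\mu_E$. It is invariant under \emph{reversal} of the orientation, which sends $(a,b)$ to $(-b,-a)$.

The Blaschke--Petkantschin formula \cite{Santalo} gives the Crofton--Hadwiger relation
\begin{equation}\label{eq:CH}
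\int\ell^{N+1}d\mu_E=N(N+1)\,\big|\{(z_1,z_2):[z_1,z_2]\subset E\}\big|\le N(N+1)|E|^2.
\end{equation}
For $E=\Omega$, and for $E=\Lambda_t$ with a.e.\ $t$, the area formula gives
\begin{equation}\label{eq:area}
d\mu_E=\gamma\,d\Ha(x)\,de\quad\text{on }\{\gamma>0\},\qquad\text{where }\gamma=-\nu(x)\cdot e.
\end{equation}

We now define the speed of the endpoint $x$. Since $\lambda>0$, we can fix $A=A(N,p)$ so large that
\begin{equation}\label{eq:AR}
R:=R_0+\frac{A+1}{\sqrt p}\qquad\text{satisfies}\qquad R+R_0+1\le A\sqrt{\tfrac1p+\lambda}.
\end{equation}
Let $\tau$ be smooth and odd, with $0\le\tau'\le1$, $\tau(s)=s$ on $[-R,R]$, and $\tau$ constant on $[R+1,\infty)$. Let $R_1=R+A+2$. Let $\Psi$ be smooth, odd, nonincreasing and constant near $\pm\infty$, with $\Psi'=-2\kappa$ on $[-R_1,R_1]$. The large number $\kappa=\kappa(N,p)$ will be chosen below. Put
\[
\hat\ell=\tau(b)-\tau(a),\qquad H(a,b)=\hat\ell^{\,N+1},\qquad \Phi(a,b)=\Psi(m)-\int_0^{\ell/2}H_a(m-s,m+s)\,ds.
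\]
The function $\Phi$ is bounded and Lipschitz on $\{a\le b\}$. Since $H(-b,-a)=H(a,b)$, it satisfies
\begin{equation}\label{eq:Phi}
\Phi(a,b)+\Phi(-b,-a)=H(a,b),\qquad\Phi_a-\Phi_b=H_a,\qquad\Phi_b(-b,-a)=\Phi_b(a,b).
\end{equation}
The third identity follows from the first two.

The integral in the definition of $\Phi$ vanishes when $m<-R-1$. By symmetry, $\Phi_b=\Psi'(m)/2$ whenever $|m|>R+1$. Hence, for large $\kappa$,
\begin{equation}\label{eq:sign}
\Phi_b\le0\quad\text{everywhere},\qquad\Phi_b\le-\kappa/2\quad\text{if }|m|\le R_1.
\end{equation}

\begin{proposition}\label{pro:chord}
If $\kappa=\kappa(N,p)$ is large enough, then
\[
\frac1{p'}\int g(x)^p\,\Phi(a,b)\,d\mu_\Omega\le\frac{N(N+1)}2\int_0^M\big(fJ^2+2\lambda IJ\big)\,dt+C\delta.
\]
\end{proposition}

We first compute with polynomials. Call a polynomial $w$ \emph{generic} if its restriction to almost every line has nondegenerate critical points with distinct critical values. By Fubini's theorem, almost every polynomial of a given degree is generic.

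Fix a ball $O\supset\overline\Omega$, a number $t_0>0$, and a smooth nondecreasing $\vartheta:\R\to[0,1]$ supported in $(t_0,\infty)$. Let $w$ be generic, with $w<t_0$ on $\partial O$. If $x\in O$, $w(x)>t_0$ and $\partial_ew(x)>0$, then $x$ is the first endpoint of a chord of $O\cap\{w>w(x)\}$ with direction $e$. For this chord we write
\[
\nabla w(x)=\xi=\xi'+\xi_ee,\qquad\nabla w(y)=\eta'-\eta_ee,\qquad\eta=\eta'+\eta_ee,\qquad\gamma=\xi_e/|\xi|,
\]
where $\xi',\eta'\perp e$. The symbol $\iint$ denotes integration in $dx\,de$ over these pairs $(x,e)$.

For almost all such pairs $\eta_e>0$. The measure $d\mu=\vartheta(w)\xi_e\,dx\,de$ equals $\vartheta(t)\,d\mu_{O\cap\{w>t\}}\,dt$. It is therefore invariant under reversal, which exchanges $(\xi',\xi_e)$ and $(\eta',\eta_e)$. In particular, $1/\xi_e$ and $1/\eta_e$ are $\mu$-integrable. Differentiating $w(y)=w(x)$ gives
\begin{equation}\label{eq:der}
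\nabla_xb=\frac{\eta-\xi}{\eta_e}-e,\qquad\nabla_e\log\frac\ell\gamma=\frac{\eta'}{\eta_e}-\frac{\xi'}{\xi_e}.
\end{equation}

A \emph{valley} is a point $z=x'+ce\in O$, with $w(z)>t_0$, at which the restriction of $w$ to a line has a local minimum. It is the common endpoint of two chords at level $w(z)$, with coordinates $(a,c)$ and $(c,b)$. We call $x=x'+ae$ its \emph{shadow}, and we write $\xi=\nabla w(x)$ and $\zeta=\nabla w(z)\perp e$. Counting valleys with weight $\vartheta(w(z))$ and integrating over lines defines a finite measure $\mu_0$, again invariant under reversal.

The shadows form hypersurfaces $\{w(x)=h(x,e)\}$, where $h$ is the value of the local minimum. Their normals are given by
\begin{equation}\label{eq:shadow}
\nabla_x(w-h)=\xi-\zeta,\qquad\nabla_e(w-h)=-(c-a)\zeta.
\end{equation}

The integrations by parts below are justified as follows. Extended by zero where $\xi_e\le0$, the function $\ell$ is bounded and semialgebraic. It is thus locally $BV$, since it has boundedly many intervals of monotonicity on coordinate lines. It is also smooth outside a semialgebraic set of lower dimension \cite{BCR}, so its derivative has no Cantor part. The nongeneric lines form a semialgebraic null set, and each of them carries finitely many singular points of $\ell$. These points fill a set of codimension at least two. Consequently, jumps occur only at local maxima along lines, at valleys and at shadows. This holds both in the variables $(x,e)$ and in $x$ for a.e.\ fixed $e$.

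The next two lemmas involve the quantities
\begin{align*}
\mathcal T&=(N+1)\iint\vartheta(w)|\xi|^p\,\tau'(a)\,\hat\ell^{\,N}\big(\gamma^2-\tfrac1p\big),\\
\mathcal Q&=\int_{\{|m|\le R_1\}}\frac{Q(\xi,\eta)}{\eta_e}\,d\mu+\int Q(\xi,\zeta)\,\big|\{s\in(c,b):|a+s|\le2R_1\}\big|\,d\mu_0.
\end{align*}
Their constants do not depend on $\kappa$.

\begin{lemma}\label{lem:x}
We have
\[
\frac1{p'}\iint\vartheta'(w)|\xi|^p\xi_e\Phi\le-\iint\vartheta(w)\,\Phi\,\dv(T(\nabla w)e)+\mathcal T-\frac\kappa C\,\mathcal Q.
\]
\end{lemma}

\begin{proof}
Integrate the field $T(\nabla w)e$ by parts in $x$ against $\vartheta(w)\Phi(a,b)\chi_{\{\xi_e>0\}}$, and then integrate in $e$. Since $T(\xi)e\cdot\xi=|\xi|^p\xi_e/p'$, we obtain
\[
-\iint\vartheta\,\Phi\dv(T(\nabla w)e)=\frac1{p'}\iint\vartheta'|\xi|^p\xi_e\Phi+\iint\vartheta\,T(\xi)e\cdot(\Phi_ae+\Phi_b\nabla_xb)+\mathcal J,
\]
where $\mathcal J$ collects the jumps. By \eqref{eq:der}, \eqref{eq:Phi} and \eqref{eq:alg}, the middle term on the right equals
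\[
-\mathcal T-\int\Phi_b\frac{\mathcal B(\eta,\xi)}{\eta_e}\,d\mu+\frac1p\int\Phi_b\Big(\frac{|\eta|^p}{\eta_e}-\frac{|\xi|^p}{\xi_e}\Big)d\mu.
\]
The last integral vanishes by reversal.

As $x$ moves in the direction $e$, the function $\Phi\chi_{\{\xi_e>0\}}$ jumps
\begin{itemize}
\item by $-\Psi(x\cdot e)$ at a local maximum,
\item by $\Phi(c,b)$ at a valley,
\item by $\Phi(a,c)-\Phi(a,b)$ at a shadow.
\end{itemize}
In the first two cases $T(\nabla w)e=-\frac1p|\nabla w|^pe$, so the flux through the jump surface is $-\frac1p|\nabla w|^p\,dx'$. In the third case, by \eqref{eq:shadow} and \eqref{eq:alg}, the flux is
\[
\xi_e^{-1}\,T(\xi)e\cdot(\xi-\zeta)\,dx'=\big(\mathcal B(\zeta,\xi)-\tfrac1p|\zeta|^p\big)\,dx'.
\]
The maxima cancel under reversal, because $\Psi$ is odd. Therefore
\[
\mathcal J=\int\big[\Phi(a,c)-\Phi(a,b)\big]\mathcal B(\zeta,\xi)\,d\mu_0+\frac1p\int|\zeta|^p\big[\Phi(a,b)-\Phi(a,c)-\Phi(c,b)\big]d\mu_0.
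\]
By reversal and \eqref{eq:Phi}, the last bracket may be replaced by $\frac12[H(a,b)-H(a,c)-H(c,b)]$, which is nonnegative. The lemma now follows from \eqref{eq:sign} and $\mathcal B\gtrsim Q$.
\end{proof}

\begin{lemma}\label{lem:e}
We have
\[
\mathcal T\le\iint\vartheta(w)|\xi|^p\ell^N\big[(N+1)\lambda+C\chi_{\{|x|\ge R_0\}}\big]+C\mathcal Q.
\]
\end{lemma}

\begin{proof}
Since $\hat\ell\le\ell$, only the points $x\in B_{R_0}$ need attention. For these points $\tau'(a)=1$ and
\[
\min\{\ell,R-R_0\}\le\hat\ell\le\min\{\ell,R+R_0+1\}.
\]
Choose a smooth nondecreasing $G$ with $G(r)\le r^N$, equal to $r^N$ on $[0,A]$ and constant on $[A+1,\infty)$. Put $Z=\gamma^NG(\ell/\gamma)$, so that $\min\{\ell,A\gamma\}^N\le Z\le\min\{\ell,(A+1)\gamma\}^N$. We claim that
\[
(\hat\ell^{\,N}-Z)\big(\gamma^2-\tfrac1p\big)\le\lambda(\ell^N-Z).
\]
Indeed, by \eqref{eq:AR} the left side is nonpositive if $\gamma^2\le\frac1p$ or $\gamma^2\ge\frac1p+\lambda$. In the remaining range the claim follows from $\hat\ell\le\ell$.

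On $\Sp$ we have $\nabla_e\gamma=\xi'/|\xi|$ and $\dv_e(\gamma^{N+1}\nabla_e\gamma)=\gamma^N(N+1-2N\gamma^2)$. The claim thus reads
\[
\hat\ell^{\,N}\big(\gamma^2-\tfrac1p\big)\le\lambda\ell^N-\tfrac1{2N}\,G(\ell/\gamma)\dv_e(\gamma^{N+1}\nabla_e\gamma).
\]
We multiply by $\vartheta(w)|\xi|^p$ and integrate the last term by parts in $e$. There is no boundary term at $\gamma=0$. It remains to bound the absolutely continuous part and the jump part of the resulting integral.

\emph{The absolutely continuous part.} Let $G_1(r)=r^{1-N}G'(r)$. By \eqref{eq:der}, this part is $\frac1{2N}\int_{\{|x|<R_0\}}W(\xi)\cdot\Theta\,d\mu$, where
\[
W(\xi)=|\xi|^{p-2}\xi'\,\ell^NG_1(\ell|\xi|/\xi_e),\qquad\Theta=\frac{\eta'}{\eta_e}-\frac{\xi'}{\xi_e}.
\]
We regard $\ell$ as a parameter. The function $W$ vanishes unless $\ell\le(A+1)\gamma$, so all the chords involved have $|m|\le R_1$. As $N\ge2$, we have
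\[
|W(\xi)|\lesssim\min\{1,\ell^{N/2}\}|\xi|^{p-2}\xi_e,\qquad|\nabla W(\xi)|\lesssim|\xi|^{p-3}\xi_e.
\]
Moreover $|\Theta|\le2\min\{|\xi|,|\eta|\}|\xi-\eta|/(\xi_e\eta_e)$.

On chords with both endpoints in $B_{R_0}$, reversal replaces the integrand by $\frac12(W(\xi)-W(\eta))\cdot\Theta$, and
\[
|W(\xi)-W(\eta)||\Theta|\lesssim Q(\xi,\eta)\Big(\frac1{\xi_e}+\frac1{\eta_e}\Big).
\]
This follows from the bound on $\nabla W$ if $|\xi-\eta|\le\frac12\max\{|\xi|,|\eta|\}$, and from the bound on $W$ otherwise. These chords contribute at most $C\mathcal Q$.

On chords with $|y|\ge R_0$ we use instead
\[
|W(\xi)||\Theta|\lesssim\frac{\min\{1,\ell^{N/2}\}|\xi|^{p-1}|\xi-\eta|}{\eta_e}\lesssim\frac{Q(\xi,\eta)+\ell^N|\eta|^p}{\eta_e}.
\]
The last step is immediate if $|\xi-\eta|\ge|\eta|/2$, and is Young's inequality otherwise. After reversal, these chords contribute at most $C\mathcal Q+C\iint_{\{|x|\ge R_0\}}\vartheta|\xi|^p\ell^N$.

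\emph{The jump part.} Across a shadow, $G(\ell/\gamma)$ jumps by at most $C\gamma^{-1}\min\{1,b-c\}$. It does not jump unless $c-a\le(A+1)\gamma$. By \eqref{eq:shadow}, the jump part is therefore bounded by the $\mu_0$-integral, over such valleys with $|x|<R_0$, of
\[
C|\xi|^p\gamma^{N+1}\,\frac{(c-a)|\zeta|}{\xi_e}\,\frac{\min\{1,b-c\}}\gamma\lesssim|\xi|^{p-1}\gamma^2|\zeta|\min\{1,b-c\}.
\]
Now $|\xi|^{p-1}\gamma^2|\zeta|\lesssim Q(\xi,\zeta)$. This is clear if $|\zeta|\ge2|\xi|$, and otherwise it follows from $|\xi-\zeta|\ge\xi_e$. Finally, these valleys satisfy $|a+s|\le2R_1$ for $c<s<c+1$. Hence the jump part is at most $C\mathcal Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:chord}]
For large $\kappa$, the two lemmas give
\begin{equation}\label{eq:poly}
\begin{split}
\frac1{p'}\iint\vartheta'(w)|\xi|^p\xi_e\Phi\le{}&-\iint\vartheta(w)\Phi\dv(T(\nabla w)e)\\
&+\iint\vartheta(w)|\xi|^p\ell^N\big[(N+1)\lambda+C\chi_{\{|x|\ge R_0\}}\big].
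\end{split}
\end{equation}
Approximating the functions of Lemma \ref{lem:moll} in $C^2(\overline O)$, we find generic polynomials $w_j$ that tend to $u$ uniformly on $\overline O$ and in $C^1_{\rm loc}(\Omega)$, with $\dv T(\nabla w_j)\to-f(u)\nabla u$ in $L^1_{\rm loc}(\Omega)$.

By Sard's theorem on lines, for a.e.\ $(x,e)\in\Omega\times\Sp$ with $\partial_eu(x)>0$ the corresponding chord of $u$ has $\partial_eu(y)<0$. For such pairs the chords of $w_j$ converge to that of $u$. As $\Phi$ and $\ell$ are bounded, \eqref{eq:poly} passes to the limit.

By reversal, \eqref{eq:Phi} and \eqref{eq:CH}, the first term on the right becomes
\[
\int_0^M\vartheta f\int\Phi\,d\mu_{\Lambda_t}\,dt=\frac12\int_0^M\vartheta f\int H\,d\mu_{\Lambda_t}\,dt\le\frac{N(N+1)}2\int_0^MfJ^2\,dt.
\]
In polar coordinates, $\int\ell^N\,de\le NJ(u(x))$. By the coarea formula, Lemma \ref{lem:far} and \eqref{eq:mass}, the second term is at most $N(N+1)\lambda\int_0^MIJ\,dt+C\delta$.

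The left side becomes $\frac1{p'}\int\vartheta'(t)S(t)\,dt$, where $S(t)=\int g(x)^p\Phi\,d\mu_{\Lambda_t}$. Since $\vartheta$ is arbitrary, $S(t)/p'$ obeys the desired bound for a.e.\ $t$.

It remains to let $t\to0$. Almost every chord of $\Omega$ with $g(x)>0$ has $\partial_eu(x)>0$, and is thus a limit of chords of $\Lambda_t$. Let $C_*=\|g\|_\infty\|\Phi\|_\infty$, and apply Fatou's lemma to the nonnegative function $g^p\Phi+C_*g^{p-1}/\gamma$. By \eqref{eq:area},
\[
\int\frac{g^{p-1}}\gamma\,d\mu_{\Lambda_t}=\frac{P_1}2I(t)\le\frac{P_1}2I(0)=\int\frac{g^{p-1}}\gamma\,d\mu_\Omega.
\]
Hence $\int g^p\Phi\,d\mu_\Omega\le\liminf S(t)$ along any sequence of admissible levels $t\to0$.
\end{proof}

\section{A linear comparison result of Talenti type}\label{sec:tal}

\begin{theorem}\label{thm:tal}
Let $n=2$ if $p>\frac{2N}{N+1}$. Otherwise assume \eqref{eq:serra} and let $n=1$. Then $K(r)=|B_r|^nq(r)^p$ is nondecreasing, and
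\begin{equation}\label{eq:tal}
\int_0^1K(r)D(r)\,\frac{dr}r\lesssim\delta.
\end{equation}
If $n=1$, then also $q\lesssim1$.
\end{theorem}

\begin{remark}
Let $v$ solve $-\Delta_pv=f(u^*)$ in the ball $\Omega^*=\{u^*>0\}$, with zero boundary values. Then $q=|\nabla v|$. Without our normalizations, the case $n=2$ reads
\[
\int_{\Omega^*}|x|^N|\nabla v|^{p-1}\big(|\nabla v|-|\nabla u^*|\big)\,dx\le C(N,p)\,L^p|\Omega|^2\delta_\Omega.
\]
\end{remark}

The proof rests on two lemmas about the boundary term.

\begin{lemma}\label{lem:bd}
Let $V\in L^\infty(\partial\Omega)$ and a constant $V_0=V_0(N)>0$ satisfy
\begin{equation}\label{eq:V}
\int_{\partial\Omega}(V-V_0)^2\lesssim\delta,\qquad\int_{\partial\Omega}V\ge P_1V_0-C\delta.
\end{equation}
Then $\int_{\partial\Omega}g^pV\ge P_1V_0\,q(1)^p-C\delta$.
\end{lemma}

\begin{proof}
Let $g_0^{p-1}$ be the mean of $g^{p-1}$ over $\partial\Omega$. Then $g,g_0\le1$ on $\partial\Omega$, and $q(1)^p=g_0^p(1+\delta_\Omega)^{p'}$. The convexity of $s^{p'}$ gives
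\[
g^p-g_0^p-p'g_0(g^{p-1}-g_0^{p-1})\gtrsim(g^p-g_0^p)^2.
\]
Hence $\int_{\partial\Omega}(g^p-g_0^p)\gtrsim\int_{\partial\Omega}(g^p-g_0^p)^2$. We conclude by applying Young's inequality to the last term in
\[
\int_{\partial\Omega}g^pV=g_0^p\int_{\partial\Omega}V+V_0\int_{\partial\Omega}(g^p-g_0^p)+\int_{\partial\Omega}(g^p-g_0^p)(V-V_0).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:V}
For $x\in\partial\Omega$ let $V(x)=\int_{\{\gamma>0\}}\Phi(a,b)\gamma\,de$, the integral being over the chords of $\Omega$ issuing from $x$. Then \eqref{eq:V} holds with $V_0=\frac{N+1}2\omega_N$.
\end{lemma}

\begin{proof}
By \eqref{eq:Phi}, and by \eqref{eq:CH} for the unit ball, $V_0=\int_{\{\gamma>0\}}\Phi(-\gamma,\gamma)\gamma\,de$. For a chord of $\Omega$ put $\tilde\gamma=\nu(y)\cdot e$ and $\bar\beta=\beta(x)+\beta(y)$.

If $\bar\beta<1$, then $|a+\gamma|+|b-\tilde\gamma|\le\bar\beta$. In that case also $|\gamma^2-\tilde\gamma^2|\le2\bar\beta$, because $x$ and $y$ have the same projection on $e^\perp$. Since $\Phi$ is bounded and Lipschitz, in all cases
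\[
|\Phi(a,b)-\Phi(-\gamma,\gamma)|\lesssim\bar\beta/(\gamma+\tilde\gamma).
\]
The Cauchy--Schwarz inequality, \eqref{eq:area}, reversal and \eqref{eq:omega} now give
\[
\int_{\partial\Omega}(V-V_0)^2\lesssim\int\frac{\gamma\bar\beta^2}{(\gamma+\tilde\gamma)^2}\,d\mu_\Omega\lesssim\int\Big(\frac{\beta(x)^2}\gamma+\frac{\beta(y)^2}{\tilde\gamma}\Big)d\mu_\Omega\lesssim\delta.
\]

Next, \eqref{eq:CH} applied to $\Omega'=\Omega\cap B_2$ yields
\[
\int_{\partial\Omega}V=\frac12\int H\,d\mu_\Omega\ge\frac{N(N+1)}2\big(|\Omega'|^2-|\mathcal N|\big),
\]
where $\mathcal N$ is the set of pairs in $\Omega'\times\Omega'$ whose segment leaves $\Omega$. Such a pair lies on a line carrying at least two chords of $\Omega$, and one of these chords has $a\ge0$ or $b\le0$. If $a\ge0$, then $\beta(x)\ge\gamma$. By the Blaschke--Petkantschin formula and reversal,
\[
|\mathcal N|\lesssim\mu_\Omega(\{\gamma\le\beta(x)\})\lesssim\int_{\partial\Omega}\beta^2\lesssim\delta.
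\]
Since $|\Omega'|\ge\omega_N-C\delta$, the second inequality in \eqref{eq:V} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tal}]
The function $K$ is locally Lipschitz in $(0,1]$, and
\[
K'=p'q\,|B_r|^{n-1}\big(f(U)|B_r|+c_nI^*\big),\qquad c_2=2\lambda,\quad c_1=\tfrac1N-\tfrac1p.
\]
The bracket is $\gtrsim I^*$. This is obvious if $n=2$. If $n=1$, it follows from $I^*\le\frac{Np-s_0}{N-p}f(U)|B_r|$, which is a consequence of \eqref{eq:serra}. Therefore $K'\gtrsim K/r$.

The substitution $t=U(r)$ gives
\[
\mathcal I:=p'\int_0^MJ^{n-1}(fJ+c_nI)\,dt=\int_0^1K'(1-D)\,dr\le K(1)-\int_0^1K'D\,dr.
\]
It thus suffices to prove that $\mathcal I\ge K(1)-C\delta$. For $n=2$, this is the combination of Proposition \ref{pro:chord} with Lemmas \ref{lem:bd} and \ref{lem:V}.

Let $n=1$. The average of $\phi(u^*)$ over $B_r$ is nondecreasing in $r$, so \eqref{eq:serra} gives $I^*(r)\lesssim r^N$. Hence $q\lesssim1$ and $M\lesssim1$.

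Put $F(t)=\int_0^tf$. By Lemma \ref{lem:moll}, the tensor $T(\nabla u)+F(u)\mathrm{Id}$, which is continuous on $\overline\Omega$, is divergence free. We test it with $X=x/\max\{1,|x|/R_0\}$, for which $0\le\dv X\le N$. By Lemma \ref{lem:far},
\[
\frac1{p'}\int_{\partial\Omega}g^pX\cdot\nu\le\int_\Omega\Big(NF(u)+\frac{p-N}pg^p\Big)+C\int_{\Omega\setminus B_{R_0}}g^p\le\frac N{p'}\mathcal I+C\delta.
\]
The function $V=X\cdot\nu$ satisfies $|V-1|\lesssim\beta$ and $\int_{\partial\Omega}V\ge N|\Omega\cap B_2|$. Lemma \ref{lem:bd} with $V_0=1$ completes the proof.
\end{proof}

\section{Proof of the stability estimates}\label{sec:pf}

Choose nested sets $E_r$, $0<r\le1$, with $E_1=\Omega$, $|E_r|=|B_r|$ and $\{u>U(r)\}\subset E_r\subset\{u\ge U(r)\}$. The layer cake formula and $|U'|\le q$ give, for every $z\in\R^N$,
\begin{equation}\label{eq:cake}
\A(u)\le\int_0^1|E_r\triangle B_r(z)|\,q(r)\,dr.
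\end{equation}
In the setting of Theorem \ref{thm:tal}, let $\varepsilon(r)=\sqrt{\delta/K(r)}\in(0,\infty]$. This function is nonincreasing.

\begin{proposition}\label{pro:center}
There are points $z_0,z_1,\dots$ such that $|z_j-z_{j-1}|\lesssim2^{-j}\varepsilon(2^{-j})$ and
\[
|E_r\triangle B_r(z_j)|\lesssim r^N\varepsilon(r)\qquad\text{for }2^{-j-1}\le r\le2^{-j}.
\]
\end{proposition}

\begin{proof}
Given $z\in\R^N$ and $\varrho\le1$, let $\psi(x)=\min\{|x-z|/\varrho,2\}$ and
\[
\mathsf a(r)=\varrho^{-N}\Big(\int_{E_r}\psi-\int_{B_r(z)}\psi\Big),\qquad\varrho/4\le r\le\varrho.
\]
This function is Lipschitz and comparable to $\alpha((E_r-z)/r)$. We claim that
\begin{equation}\label{eq:gron}
\varrho\,|\mathsf a'|\lesssim\mathsf a+D\quad\text{a.e.}
\end{equation}
The proof of the claim is invariant under translations and dilations, so we take $z=0$ and $\varrho=1$. Since $|\mathsf a'|\lesssim1$, we may assume that $D(r)\le\frac12$.

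Put $t=U(r)$, and let $h=q(r)/g$ on $\Gamma_t$. By \eqref{eq:level},
\[
\int_{\Gamma_t}\Big(\frac h{p'}+\frac{h^{1-p}}p-1\Big)+\big(\Ha(\Gamma_t)-P_r\big)\lesssim D.
\]
Both terms are nonnegative, and the integrand is $\gtrsim\min\{|h-1|,|h-1|^2\}$. Let now $\beta=\min\{1,|x/r-\nu|\}$. Lemma \ref{lem:iso} gives $\int_{\Gamma_t}\beta^2\lesssim\mathsf a+D$. Since $|\psi-r|\lesssim\beta$, it follows that
\[
\int_{\Gamma_t}|\psi-r||h-1|\lesssim\mathsf a+D.
\]

By the coarea formula, the noncritical points of $u$ account for the portion $(1-D)\int_{\Gamma_t}h$ of $\frac d{dr}|E_r|=P_r$. By \eqref{eq:level}, the remaining portion is at most $DP_r$. Using also \eqref{eq:Y}, we get
\[
\mathsf a'(r)=\int_{\Gamma_t}(\psi-r)h+O(D)=\int_{\Gamma_t}(\psi-r)Y(x/r)\cdot\nu+O(\mathsf a+D).
\]
The field $(\psi-r)Y(x/r)$ vanishes on $\partial B_r$. Its divergence is radial, bounded, and Lipschitz near $\partial B_r$, uniformly in $r\in[\frac14,1]$. By the divergence theorem and \eqref{eq:radial}, the last integral is $O(\mathsf a)$. This proves \eqref{eq:gron}.

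By Theorem \ref{thm:tal}, $\int_r^1D(s)\frac{ds}s\lesssim\varepsilon(r)^2$. For $j=0$ take $\varrho=r_0=1$ and $z_0=0$. For $j\ge1$ take $\varrho=2^{1-j}$, and choose $r_0\in[\varrho/2,\varrho]$ outside the exceptional null set, with $D(r_0)\lesssim\varepsilon(2^{-j})^2$. Lemma \ref{lem:iso} provides a center $z_j$ for which $\mathsf a(r_0)\lesssim D(r_0)$; any center will do if $D(r_0)>\frac12$.

In both cases $\mathsf a(r_0)\lesssim\varepsilon(2^{-j})^2$. Gronwall's lemma gives $\mathsf a(r)\lesssim\varepsilon(r)^2$ on $[2^{-j-1},2^{-j}]$. The bound on $|E_r\triangle B_r(z_j)|$ then follows from Lemma \ref{lem:iso}.

At $r=2^{-j}$ this bound holds with both centers $z_{j-1}$ and $z_j$. Hence $|z_j-z_{j-1}|\lesssim2^{-j}\varepsilon(2^{-j})$ as long as $\varepsilon(2^{-j})$ is below a small constant. For all later $j$ the bound holds trivially with any center, and we redefine $z_j=z_{j-1}$.
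\end{proof}

\begin{proof}[Proof of \eqref{eq:main} in Theorems \ref{thm:main} and \ref{thm:half}]
For $2^{-j-1}<r\le2^{-j}$ and any $i$, we have
\begin{equation}\label{eq:di}
|E_r\triangle B_r(z_i)|\lesssim r^{N-1}\min\{r,d_i(r)\},\qquad d_i(r):=r\varepsilon(r)+|z_i-z_j|.
\end{equation}

In case (iii) of Theorem \ref{thm:half} we use $d_0\lesssim\varepsilon$, $q\lesssim1$ and $p<2$. Then \eqref{eq:cake} gives
\[
\A(u)\lesssim\sqrt\delta\int_0^1q^{1-p/2}r^{N/2-1}\,dr\lesssim\sqrt\delta.
\]

From now on $p>\frac{2N}{N+1}$, so that $K=\omega_N^2k^pr^\theta$. Note that $\theta-2$ has the sign of $p-2$. Let $\Sigma(r)$ equal $1$ if $p<2$, $\log(2/r)$ if $p=2$, and $r^{1-\theta/2}$ if $p>2$. Summing the bounds of Proposition \ref{pro:center}, and using that $k$ is nondecreasing, we find
\begin{equation}\label{eq:drift}
d_i(r)\lesssim\sqrt\delta\,k(r)^{-p/2}\,\Sigma(r)\qquad\text{if }r\le2^{-i}.
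\end{equation}
By \eqref{eq:cake} and \eqref{eq:di}, for every $i$,
\begin{equation}\label{eq:sum}
\A(u)\lesssim\int_0^1k\,r^{\theta-2}\min\{r,d_i(r)\}\,dr.
\end{equation}

\emph{The case $2-\frac1N<p\le2$.} Here $\theta>1$ and $k^{1-p/2}\lesssim1$. With $i=0$ we obtain
\begin{equation}\label{eq:half}
\A(u)\lesssim\sqrt\delta\int_0^1k^{1-p/2}r^{\theta-2}\Sigma(r)\,dr,
\end{equation}
and the integral is bounded.

\emph{The case $p>2$.} We use $\min\{r,d_0\}\le r^{1-2/p}d_0^{2/p}$. The powers of $k$ cancel, and
\[
\A(u)\lesssim\delta^{1/p}\int_0^1r^{\theta/p'-1}\,dr\lesssim\delta^{1/p}.
\]

\emph{The case $\frac{2N}{N+1}<p\le2-\frac1N$.} Here $0<\theta\le1$. Fix $\theta'\in(0,\theta)$, and let $\Delta=\delta^{1/(2+p(1-\theta'))}$ and $k_*=\Delta^{1-\theta'}$. Then $\sqrt\delta\,k_*^{-p/2}=\Delta$. Let $r_*$ be the largest $r\le1$ with $k(r)\le k_*$, and choose $i$ with $2^{-i-1}<r_*\le2^{-i}$.

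For $r>r_*$, Proposition \ref{pro:center} gives $d_i(r)\lesssim\Delta r^{1-\theta/2}$. This range contributes at most $C\Delta$ to \eqref{eq:sum}. For $r\le r_*$ we use \eqref{eq:drift} and $\min\{r,d_i\}\le r^{1-\theta'}d_i^{\theta'}$. This range contributes at most
\[
Ck_*\Delta^{\theta'}\int_0^1r^{\theta-\theta'-1}\,dr=\frac{C\Delta}{\theta-\theta'}.
\]
Taking $\theta'$ close to $\theta$ finishes the proof of \eqref{eq:main} in Theorem \ref{thm:main}.

\emph{Cases \textup{(i)} and \textup{(ii)} of Theorem \ref{thm:half}.} Inequality \eqref{eq:half} holds for every $p>\frac{2N}{N+1}$, and $m_fr^N\le Nk^{p-1}\le M_fr^N$. We insert the lower bound in case (i) and the upper bound in case (ii). Apart from the asserted power of $m_f$ or $M_f$, the integrand is then at most a constant times
\[
r^{\frac p{2(p-1)}-1}\qquad\text{or}\qquad r^{\frac{Np-2N+2}{2(p-1)}-1}\log\tfrac2r,
\]
respectively. Both functions are integrable, since $p>\frac{2N}{N+1}>2-\frac2N$.
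\end{proof}

\section{Examples}\label{sec:ex}

We now drop the normalizations, and prove the last assertion of Theorem \ref{thm:main} and the claims of Remark \ref{rk:sharp}.

\subsection{There is no uniform estimate for $p\le\frac{2N}{N+1}$}

In this range $b=\frac{N-p}{p-1}\ge N$. For a decreasing radial function $U$, we call $\varphi(r)=r^{N-1}|U'|^{p-1}$ its flux. To \emph{cap} $U$ at radius $s$ means to replace it in $B_s$ by the radial solution of $-\Delta_pU=N\varphi(s)s^{-N}$ with the same boundary value. The result is $C^1$.

Let $U_1$ be the function $r^{-b}-1$ on $B_1$, capped at $s\le\frac12$. It solves the equation with $f_1=Nb^{p-1}s^{-N}\chi_{[t_1,t_2]}$, where $t_1=s^{-b}-1$ and $t_2=\max U_1$. Moreover $\|U_1\|_{L^1}\to\infty$ as $s\to0$.

On $B_\epsilon$, solve the radial equation with nonlinearity $f_1$ inward, starting from $U_2=\kappa(r^{-b}-\epsilon^{-b})$ with $\kappa=\epsilon^{b+1}$. The level $t_1$ is reached at a radius at most $(2\kappa)^{1/b}s$. The total loss of flux is therefore at most $b^{p-1}(2\kappa)^{N/b}$. Since $N/b>p-1$, this is less than half the initial flux $(\kappa b)^{p-1}$ when $\epsilon$ is small, independently of $s$.

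Hence $U_2$ grows like $r^{-b}$ at the origin and is not integrable. Cap it at a level above $t_2$, chosen so high that $\|U_2\|_{L^1}\ge\|U_1\|_{L^1}$, and add the corresponding step to $f_1$.

Together, $U_1$ and a translate of $U_2$ satisfy (H) on $\Omega=B_1\cup B_\epsilon(z)$, where $|z|=10$. Here $L=b$, and $\delta_\Omega\to0$ as $\epsilon\to0$. The support of a translate of $u^*$ meets at most one of the two balls. Thus $\A(u)\ge\|U_1\|_{L^1}$, which tends to infinity as $s\to0$ with $\Omega$ fixed.

\subsection{The exponent cannot exceed $\frac12$}

Let $f=1$ and $\Omega=SB_1$, where $S=\operatorname{diag}(1+\epsilon,(1+\epsilon)^{-1},1,\dots,1)$. Then $\delta_\Omega\lesssim\epsilon^2$. Let $u_0$ be the solution in $B_1$, which is a multiple of $1-|x|^{p'}$. Since $-\Delta_p(u_0\circ S^{-1})=1+O(\epsilon)$, comparison gives $u=(1+O(\epsilon))\,u_0\circ S^{-1}$. In particular, $L$ stays bounded above and below.

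Let $\mathcal R$ exchange the first two coordinates. In the shell $1-2s<|x|<1-s$, for $\epsilon\ll s$,
\[
u(x)-u(\mathcal Rx)=2\epsilon|\nabla u_0(x)|\frac{x_1^2-x_2^2}{|x|}+O(s\epsilon).
\]
Fixing $s$ small, we get $2\|u-u^*\|_{L^1}\ge\|u-u\circ\mathcal R\|_{L^1}\gtrsim\epsilon$.

Finally, $\|u^*(\cdot+z)-u^*\|_{L^1}$ is nondecreasing in $|z|$. As $u$ is even, this norm is at most $\|u^*(\cdot+z)-u^*(\cdot-z)\|_{L^1}\le2\|u-u^*(\cdot+z)\|_{L^1}$. Hence $3\A(u)\ge\|u-u^*\|_{L^1}\gtrsim\epsilon$.

\subsection{The exponent cannot exceed $\frac1{p-1}$}

We may assume $p>2$. Let $d$ be the distance from $\{x_N=0,\ |x|=\frac12\}$. Take $f=1$ on the smooth connected set $\Omega=B_1\setminus\{d\le\epsilon\}$, for which $\delta_\Omega\lesssim\epsilon$. By comparison, $u\le u_0$.

In $\{0<d<\frac14\}$ we have $|\Delta d-1/d|\le4N$. Define $\psi$ by $\psi(\epsilon)=0$ and $\psi'(d)^{p-1}=C_1d^{-1}\exp(-5Nd)$. For $C_1=C_1(N,p)$ large, $-\Delta_p\psi(d)\ge1$ in $\{\epsilon<d<\frac14\}$ and $\psi(\frac14)\ge\max u_0$. Therefore
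\[
u\le\psi(d)\lesssim d^{\frac{p-2}{p-1}}\quad\text{in }\{\epsilon<d<\tfrac14\},\qquad L\lesssim\epsilon^{-\frac1{p-1}}.
\]

Fix $z$ with $d(z)=0$. Comparison in the balls $B_{1/8}(z\pm e_N/4)$ provides $s,c>0$, independent of $\epsilon$, such that
\[
u(x\pm e_N/4)\ge u(x)+c\qquad\text{for }x\in B_s(z).
\]
Every translate $w$ of $u^*$ has convex superlevel sets, so $w(x)\ge\min_\pm w(x\pm e_N/4)$. It follows that $\A(u)\gtrsim1$.

Thus \eqref{eq:main} requires $\rho\le\frac1{p-1}$. Since $f=1$ and $M$ is bounded, the example also shows that no stability estimate can hold without a dependence on $L$.

\end{document}
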